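# Stable Josephson vortices of arbitrary charge in large spin-orbit coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spin-orbit coupling can stabilize Josephson vortices in condensates of arbitrarily large particle number. In harmonic traps in one, two or three dimensions, and for any miscible mixture, we find an explicit window of laser parameters where Josephson vortices of every charge are nonlinearly stable in the Thomas-Fermi regime. In homogeneous systems, we show that they exist whenever the single-particle dispersion has one minimum, and that oscillating tails bind them into states of any charge. Their snake instability disappears at all wavelengths above a sharp value of the spin interaction. At high density, spin-orbit coupling can lower this value by a factor of four.

## I. Introduction

Raman lasers produce spin-orbit (SO) coupling in two-component Bose-Einstein condensates [2], with stripe, plane-wave and single-minimum ground states [3]. The same lasers turn the condensate into a long Josephson junction. Its Josephson vortices (JVs) are walls across which the relative phase jumps by $2\pi$ [4,5]. With SO coupling, they have been studied in 1D by multiscale expansions and simulations [6,7].

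Gallemí, Guilleumas, Mayol and Muñoz Mateo [1] extended this study numerically to multidimensional harmonic traps. They found stable JVs in a disk-shaped SO coupled condensate of 50 atoms, and snake instability at 2000 atoms. They concluded that stability is lost above a critical chemical potential. They also found static doubly charged JVs in 1D without SO coupling.

Later work has mostly dealt with systems without SO coupling. There, a homogeneous wall is stable at weak coherent coupling [4,8,9]. In simulations of large harmonic traps it decays even in that regime, although an edge barrier hinders the entry of vortices [10]. JV arrays in rings have been related to the stripe phase [11].

Our main result, Theorem 2, is that with SO coupling **the chemical potential and the charge of a stable, harmonically trapped JV can both be arbitrarily large**. The stability is nonlinear and holds for the full Gross-Pitaevskii equation (GPE). Theorems 1 and 3 treat homogeneous systems at any density.

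Several ingredients are known from chiral magnets and superconductors. A Lifshitz term can make the energy of a kink negative [12] and can enlarge its stability domain [13]. A surface barrier can delay the entry of further kinks [14,15]. We establish these effects in the GPE, where the density is compressible and vanishes at the edge of the cloud.

Section II introduces the model, and Sec. III constructs JVs in 1D. Section IV proves their stability in traps and determines the snake threshold. Section V gives our conclusions and the limits of the results.

## II. System

We use the GPE of Ref. [1],

$$
i\hbar\partial_t\Psi_{\uparrow,\downarrow}=\Big[-\frac{\hbar^2\nabla^2}{2m}\pm\frac{i\hbar^2k_L}{m}\partial_x+V_{\rm trap}+g|\Psi_{\uparrow,\downarrow}|^2+g_{\uparrow\downarrow}|\Psi_{\downarrow,\uparrow}|^2\Big]\Psi_{\uparrow,\downarrow}+\frac{\hbar\Omega}{2}\Psi_{\downarrow,\uparrow},
$$

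with $|g_{\uparrow\downarrow}|<g$. Let $\bar n$ be the background total density, or the central Thomas-Fermi density in a trap. Set $\mu_{\rm eff}=(g+g_{\uparrow\downarrow})\bar n/2$ and $\xi=\hbar/\sqrt{2m\hbar\Omega}$. The dimensionless parameters are

$$
K=k_L\xi,\qquad \Gamma=\frac{\mu_{\rm eff}}{\hbar\Omega},\qquad \Gamma_s=\frac{(g-g_{\uparrow\downarrow})\bar n}{2\hbar\Omega}.
$$

The SO number of Ref. [1] is $m\Omega/\hbar k_L^2=1/2K^2$. The single-particle dispersion has one nondegenerate minimum for $K<1/2$.

We measure lengths in units of $\xi$ and times in units of $1/\Omega$. We write $\Psi_{\uparrow,\downarrow}=\pm\sqrt{\bar n/2}\,\psi_\pm$, after removing the time-dependent phase of the background. With $\rho=(|\psi_+|^2+|\psi_-|^2)/2$ and $s=(|\psi_+|^2-|\psi_-|^2)/2$, the GPE becomes

$$
i\partial_t\psi_\pm=\Big[-\nabla^2\pm2iK\partial_x+\frac{V_{\rm trap}}{\hbar\Omega}+\Gamma(\rho-1)\pm\Gamma_ss\Big]\psi_\pm+\frac{\psi_\pm-\psi_\mp}{2}. \tag{1}
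$$

## III. Josephson vortices in 1D condensates

Take $V_{\rm trap}=0$ and $\psi_\pm=u\pm iv=\sqrt\rho\,e^{\pm i\theta}$, with $p=(u,v)$ real. Static states solve

$$
u''+2Kv'=\Gamma(\rho-1)u,\qquad v''-2Ku'=v+\Gamma(\rho-1)v. \tag{2}
$$

They are critical points of

$$
E=\int\Big[(1-4K^2)u'^2+(v+2Ku')^2+v'^2+\frac\Gamma2(1-\rho)^2\Big]dx. \tag{3}
$$

Along a solution, $\mathcal H=|p'|^2-v^2-\frac\Gamma2(1-\rho)^2$ is constant. The spin current $j=uv'-vu'-K\rho=\rho(\theta'-K)$ satisfies

$$
j'=uv. \tag{4}
$$

A *JV of charge $q$* is a solution that tends at each end to one of the vacua $(\pm1,0)$, has $\rho>0$ everywhere, and whose relative phase $2\theta$ changes by $\pm2\pi q$.

### A. Without SO coupling

For $K=0$ the known JV is $p=(\tanh x,\pm\sqrt{1-2/\Gamma}\,\operatorname{sech}x)$ [1,5]. It exists only for $\Gamma>2$, and merges with the dark soliton at $\Gamma=2$.

### B. With SO coupling

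**Theorem 1.** *Let $0<K<1/2$.*

*(a) For every $\Gamma>0$ there is a JV of charge one that minimizes $E$ among profiles joining the two vacua.*

*(b) If $|\sqrt{2\Gamma}-1|<2K$, there are JVs of every charge $q\ge2$ at which the second variation of $E$ is nonnegative.*

The integrand of Eq. (3) controls $|p'|^2+v^2+(1-\rho)^2$. This gives a simple fact:

(S) If the energy on an interval of length at least one is small, then $p$ stays close to one vacuum there, and can be joined to it at small cost. For a solution, $p'$ is small too.

*Proof of (a).* Minimize $E$ on $[0,\infty)$ subject to $u(0)=0$. A minimizer exists by weak lower semicontinuity. Call its energy $\sigma/2$, and choose its sign so that $u\to1$. We call such a profile a half-minimizer.

If $u(x_1)=0$ for some $x_1>0$, the interval $[x_1,\infty)$ already carries energy $\sigma/2$. Then $[0,x_1]$ carries none, which is impossible because $u(0)=0$. Hence $u>0$ for $x>0$.

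The reflection $(u,v)(x)\mapsto(-u,v)(-x)$ preserves $E$ and extends the profile to a function $P$ on the line, with energy $\sigma$. Every profile whose $u$ has a zero has $E\ge\sigma$. So $P$ is a minimizer and solves Eq. (2). With $a=v(0)$, evenness of $v$ and $\mathcal H=0$ give

$$
p(0)=(0,a),\qquad p'(0)=\Big(\sqrt{a^2+\tfrac\Gamma2(1-a^2)^2},\,0\Big). \tag{5}
$$

Suppose $a=0$. Then $j(0)=0$ and $v''(0)=2Ku'(0)>0$, so $v>0$ for small $x>0$. While $v>0$, Eq. (4) gives $j>0$, hence $\theta'>K$. Thus $v/u$ is positive and increasing for all $x>0$, contradicting $v/u\to0$. Therefore $a\ne0$, the density never vanishes, and the charge is one. ∎

*Proof of (b).* Linearizing Eq. (2) at a vacuum gives exponents $\pm\alpha\pm i\beta$, where

$$
4\alpha^2=(\sqrt{2\Gamma}+1)^2-4K^2,\qquad 4\beta^2=4K^2-(\sqrt{2\Gamma}-1)^2 .
$$

The hypothesis says that $\beta>0$, so the tails oscillate. Chains of kinks at such equilibria are a classical subject [16]. We give a direct construction that assumes no nondegeneracy.

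*Step 1: there are finitely many half-minimizers.* By Eq. (5) they are labeled by $a$. By lower semicontinuity the labels form a compact set.

Suppose distinct labels $a_i$ converge to $a$. The profiles converge locally and have equal energies, so their tail energies are uniformly small. By (S), at a fixed large $x$ they all lie on the local stable manifold of the vacuum.

This manifold is analytic, and the solution with data (5) depends analytically on $a$. Hence every label near $a$ gives a solution tending to the vacuum. The energy is constant along this family, because its variation is a boundary term that vanishes when $u(0)=v'(0)=0$. All these solutions are therefore half-minimizers.

The accumulation points thus form an open and compact subset of $\mathbb R$, which must be empty. Fix one JV $P$. Choose $\tau>0$ so that no other half-minimizer, and no negative of one, is within $\tau$ of $P$ on $[0,1]$.

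*Step 2: a constrained chain.* Minimize $E$ over profiles $p$ and points $x_1<\dots<x_q$ satisfying

$$
u(x_i)=0,\qquad \max_{|y|\le1}|(-1)^{i-1}p(x_i+y)-P(y)|\le\tau,\qquad d_i=x_{i+1}-x_i\in[d_-,\,d_-+\pi/\beta].
$$

A minimizer exists. As $d_-\to\infty$, gluing copies of $\pm P$ gives $E\le q\sigma+o(1)$.

The middle third of each cell $[x_i,x_{i+1}]$ contains a unit interval of energy $o(1)$. Cut there and use (S). Each of the resulting $2q$ pieces has energy at least $\sigma/2-o(1)$, and hence equal to $\sigma/2+o(1)$.

Consequently $(-1)^{i-1}p(x_i+\cdot)\to P$ locally uniformly, and the constraint involving $\tau$ is inactive. The copies of $P$ exhaust the energy. By (S), $p$ is therefore uniformly close to a vacuum at large distance from all the $x_i$.

It follows that $p$ solves Eq. (2) between the $x_i$, and the convergence is $C^1$ on each side of $x_i$. Since $v(x_i)$ is free, $v'$ is continuous.

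Let $\mathcal H_i$ be the value of $\mathcal H$ in cell $i$. On the two outer half-lines $\mathcal H=0$. Stretching the middle of a cell changes $E$ at the rate $-\mathcal H_i$ per unit length. Minimality thus gives

- $\mathcal H_i\le0$ if $d_i=d_-$;
- $\mathcal H_i\ge0$ if $d_i=d_-+\pi/\beta$;
- $\mathcal H_i=0$ otherwise.

*Step 3: the interaction.* Translate a cell to $[0,d]$. Let $Y$ be the deviation of $(p,p')$ from its vacuum, so that $Y'=MY+O(|Y|^2)$. Away from the ends of the cell $Y$ is small. Variation of constants first gives decay from both ends at rate $3\alpha/4$. Inserting this into the quadratic term gives

$$
|Y(x)|\le C\big(e^{-\alpha x}+e^{-\alpha(d-x)}\big).
$$

Split $Y=Y_s+Y_u$ along the stable and unstable planes of $M$. Dominated convergence in the same integral formula yields

$$
e^{-Md/2}Y_s(d/2)\to\zeta_s,\qquad e^{Md/2}Y_u(d/2)\to\zeta_u,
$$

where $\zeta_s,\zeta_u$ are the tail amplitudes of the two adjacent copies of $\pm P$.

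These amplitudes are nonzero. If $\zeta_s=0$, the tail of $P$ would obey $e^{\alpha x}|Y(x)|\le C\int_x^\infty e^{\alpha t}|Y|^2dt$, which forces $Y\equiv0$. The same argument applies to $\zeta_u$.

The quadratic part $Q$ of $\mathcal H$ is nondegenerate and invariant under $e^{Mx}$. It therefore vanishes on each of the two planes and pairs them nondegenerately. Evaluating $\mathcal H$ at $d/2$ gives

$$
\mathcal H_i=2Q(e^{Md_i}\zeta_s,\zeta_u)+o(e^{-\alpha d_i})=e^{-\alpha d_i}\big[A\cos(\beta d_i+\varphi_0)+o(1)\big],
$$

with $A>0$ and $\varphi_0$ determined by $P$.

Choose $d_-$ large with $\beta d_-+\varphi_0\in2\pi\mathbb Z$. Both endpoint cases of Step 2 are then excluded, so all $\mathcal H_i$ vanish. Hence $u'^2$ is continuous at each $x_i$. So is $u'$, since both one-sided limits are close to the same nonzero number.

Thus $p$ solves Eq. (2) on the whole line. It has no zeros, and each copy of $\pm P$ turns $\theta$ by the same angle. Small compactly supported $C^1$ perturbations remain admissible after the $x_i$ are moved slightly. The second variation is therefore nonnegative. ∎

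## IV. Josephson vortices in multidimensional condensates

### A. Stable Josephson vortices in harmonic traps

Consider a harmonic trap in $D=1,2$ or $3$ dimensions, with any fixed aspect ratios. Let $R$ be the Thomas-Fermi radius along $x$, so that $m\omega_x^2R^2/2=\mu_{\rm eff}$. In this subsection lengths are in units of $R$. Then $V_{\rm trap}=\mu_{\rm eff}V$, with $V=x^2+\sum_l\gamma_l^2y_l^2$. Define

$$
\kappa=\frac R\xi,\quad k=K\kappa,\quad \varepsilon=\frac{\hbar\omega_x}{2\mu_{\rm eff}},\quad \delta=\frac{\Gamma_s}{\Gamma}>0,\quad n=(1-V)_+,\quad B=\{V<1\}.
$$

With $D_\pm=\nabla\mp ik\mathbf e_x$, the energy is, up to a multiple of the particle number,

$$
E_\varepsilon=\int\Big[\frac12\sum_\pm|D_\pm\psi_\pm|^2+\frac{\kappa^2}{4}|\psi_+-\psi_-|^2+\frac1{\varepsilon^2}\Big(V\rho+\frac{\rho^2+\delta s^2}{2}\Big)\Big],\qquad \int\rho=\int n .
$$

At fixed lasers, scattering lengths and $R$, the particle number is proportional to $\varepsilon^{-2}$. The energy space is $\Sigma=\{\psi\in H^1:|\mathbf r|\psi\in L^2\}$.

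**Theorem 2.** *Let $\delta>0$, let $q\ge1$ be an integer, and suppose*

$$
\frac2\pi<K<\frac23,\qquad\text{that is,}\qquad \frac98<\frac{m\Omega}{\hbar k_L^2}<\frac{\pi^2}{8}. \tag{6}
$$

*For every sufficiently large $\kappa$ there is $\varepsilon_0>0$ such that, for all $\varepsilon<\varepsilon_0$, the GPE has a nonempty compact set $\mathcal S_\varepsilon$ of stationary states with the following properties.*

*(i) They are local minimizers of $E_\varepsilon$ at fixed particle number. Solutions that start sufficiently close to $\mathcal S_\varepsilon$ in $\Sigma$ stay close to it for all times.*

*(ii) As $\varepsilon\to0$ they approach, in $L^2$, the states $\sqrt n\,e^{i\chi}(e^{i\theta},e^{-i\theta})$, with $\chi$ constant and $\theta$ in a set $\mathcal T_\kappa$. After division by the scalar ground state, the convergence holds in $H^1_{\rm loc}(B)$.*

*(iii) As $\kappa\to\infty$, uniformly over $\mathcal T_\kappa$,*

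$$
\theta\to q\pi\,\mathbf 1_{x>0}\ \text{ in }L^1(B),\qquad \mathcal D[\theta]:=\frac1\kappa\int n\big[(\partial_x\theta-\kappa|\sin\theta|)^2+|\nabla_\perp\theta|^2\big]\to0 .
$$

Property (iii) identifies the states as JVs of total charge $q$. The relative phase jumps by $2\pi q$ at the plane $x=0$, through flat sine-Gordon kinks of width $\xi\ll R$.

The mechanism is as follows. A kink has tension proportional to $(4-2\pi K)n$. For $K>2/\pi$ this is negative, so the kink is held at the density maximum. Further kinks would also lower the energy, and the main task is to show that the soft edge of the cloud keeps them out.

We first study the phase energy

$$
F[\theta]=\int_Bn\big(|\nabla\theta-k\mathbf e_x|^2+\kappa^2\sin^2\theta\big)
$$

on the space $X=\{\theta:\int n(|\nabla\theta|^2+\theta^2)<\infty\}$. The weight $n$ vanishes linearly at $\partial B$, and we use the standard properties of such spaces [17]. Functions smooth up to the boundary are dense, $X\subset L^2(B)$, the embedding into $L^2(n\,d\mathbf r)$ is compact, and a Poincaré inequality holds. Integration by parts against $n$ produces no boundary term.

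#### 1. The edge barrier

Let $c=\sqrt{2/3}$ and $\operatorname{gd}t=\int_0^t\operatorname{sech}$, and define

$$
\Theta(z)=\frac\pi2-c\operatorname{gd}(cz)\in\Big(0,\frac\pi2\Big].
$$

We claim that

$$
(z\Theta')'+\tfrac23\le z\sin\Theta\cos\Theta\qquad(z\ge0). \tag{7}
$$

Put $t=cz$ and $\varphi=\operatorname{gd}t\in[0,\pi/2)$. Then $\operatorname{sech}t=\cos\varphi$, $\tanh t=\sin\varphi$, and $1-\cos\varphi=\sin\varphi\tanh(t/2)\le\frac t2\sin\varphi$. The left side of Eq. (7) is

$$
\tfrac23(1-\cos\varphi+t\sin\varphi\cos\varphi)\le\tfrac t3(\sin\varphi+\sin2\varphi),
$$

and the right side is $(t/2c)\sin2c\varphi$. It therefore suffices to show that

$$
f(\varphi)=\sin2c\varphi-\tfrac{2c}3(\sin\varphi+\sin2\varphi)\ge0\quad\text{on }[0,\pi/2].
$$

We have $f(0)=f'(0)=0$ and

$$
f''+4c^2f=\tfrac{2c}{9}\sin\varphi\,(8\cos\varphi-5).
$$

The Wronskian $f'\sin2c\varphi-2cf\cos2c\varphi$ thus starts from zero, increases, and then decreases. So $f/\sin2c\varphi$ first increases from zero and has at most one turning point. At the endpoint, $f(\pi/2)=\sin\pi c-2c/3=0.5450\ldots-0.5443\ldots>0$. This proves Eq. (7).

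To transfer the barrier to the cloud, set

$$
\nu=(|\nabla V|^2+n)^{1/2},\qquad d=n/\nu,\qquad z=\kappa d,\qquad \vartheta=\Theta(z).
$$

These functions are smooth on $\bar B$, and $\nu>0$ there. Moreover $|\nabla d|^2=1+O(d)$ and $\nabla n\cdot\nabla d=\nu+O(d)$. Since $\Theta'$ and $\Theta''$ decay exponentially,

$$
\nabla\cdot(n\nabla\vartheta)=\kappa\nu\big[(z\Theta')'+O(1/\kappa)\big]
$$

uniformly on $\bar B$. Also $\kappa^2n=\kappa\nu z$ and $k|\partial_xn|\le K\kappa\nu$. For $K<2/3$ and large $\kappa$, Eq. (7) gives a constant $c_0>0$ with

$$
-\nabla\cdot(n\nabla\vartheta)+\kappa^2n\sin\vartheta\cos\vartheta-k|\partial_xn|\ge c_0\quad\text{on }\bar B. \tag{8}
$$

#### 2. Local minimizers of the phase energy

Let $I=\{\theta\in X:-\vartheta\le\theta\le q\pi+\vartheta\}$. Define $\mathcal T_\kappa$ as the set of minimizers of $F$ on $I$, and let $F_*$ be the minimum. This set is nonempty and compact in $L^2(n\,d\mathbf r)$.

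We next remove the constraint, in the spirit of Ref. [18]. For any $\theta\in X$, let $\bar\theta$ be its pointwise truncation to $I$, and set $w=|\theta-\bar\theta|$. Expand $F$ about the two barriers, using $(\sin^2)''\ge-2$. Integration by parts and Eq. (8) give

$$
F[\theta]-F[\bar\theta]\ge\int\big(n|\nabla w|^2+2c_0w-\kappa^2nw^2\big).
$$

By the compact embedding, $\kappa^2\int nw^2\le\int n|\nabla w|^2+C(\int nw)^2$ for some $C=C(\kappa)$. Since $n\le1$,

$$
F[\theta]-F[\bar\theta]\ge\Big(2c_0-C\int nw\Big)\int nw. \tag{9}
$$

Hence every $\theta$ sufficiently close to $\mathcal T_\kappa$ in $L^2(n\,d\mathbf r)$ has $F[\theta]\ge F_*$, with equality only on $\mathcal T_\kappa$.

*Proof of (iii).* Let $S(\theta)=\int_0^\theta|\sin t|\,dt$. Completing the square and using $\partial_xn=-2x$, we find

$$
\frac1\kappa\Big(F[\theta]-k^2\int n\Big)=\frac1\kappa\int n\big(|\nabla\theta|^2+\kappa^2\sin^2\theta\big)-4K\int_Bx\theta=\mathcal D[\theta]+4\int_Bx\,[S(\theta)-K\theta]. \tag{10}
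$$

For $\theta\in\mathcal T_\kappa$ the left side is nonpositive, because $0\in I$. Since $\theta$ is bounded, this gives $\int n\sin^2\theta=O(1/\kappa)$.

Let $\ell(\mathbf r)\in\{0,\dots,q\}$ be the integer nearest to $\theta/\pi$. Then $\theta-\pi\ell\to0$ in $L^1(B)$. Since $S(\pi\ell)=2\ell$, the right side of Eq. (10) equals

$$
\mathcal D[\theta]+4(2-\pi K)\int_Bx\,\ell+o(1).
$$

Compare with the trial function $\sum_{i=1}^q2\arctan e^{\kappa(x-i\kappa^{-1/2})}$. It belongs to $I$, has $\mathcal D\to0$, and converges to $q\pi\mathbf 1_{x>0}$. Minimality gives

$$
\mathcal D[\theta]+4(\pi K-2)\int_Bx\,\big(q\mathbf 1_{x>0}-\ell\big)\le o(1).
$$

The last integrand is nonnegative and $\pi K>2$. Both terms therefore tend to zero, which proves (iii).

#### 3. The full Gross-Pitaevskii energy

Fix $\kappa$. We follow the Kohn-Sternberg method for local minimizers [19].

Let $\eta>0$ be the scalar ground state, which minimizes $\int[|\nabla\eta|^2+\varepsilon^{-2}(V\eta^2+\eta^4/2)]$ subject to $\int\eta^2=\int n$. In the Thomas-Fermi limit, $\eta^2\to n$ in $L^1(\mathbb R^D)$ and locally uniformly in $B$ [20].

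Write $\psi_\pm=\eta\phi_\pm$, and let $\varrho,\varsigma$ be the quantities $\rho,s$ formed from $\phi$. The equation for $\eta$ gives the usual splitting [21]. At fixed particle number, $E_\varepsilon$ differs by a constant from

$$
G_\varepsilon=\int\eta^2\Big[\frac12\sum_\pm|D_\pm\phi_\pm|^2+\frac{\kappa^2}4|\phi_+-\phi_-|^2\Big]+\frac1{2\varepsilon^2}\int\eta^4\big[(\varrho-1)^2+\delta\varsigma^2\big].
$$

For $|\phi_\pm|=1$, let $G_0$ be the first integral with $\eta^2$ replaced by $n$. Unimodular $H^1$ maps on simply connected domains have $H^1$ phases [22]. So if $G_0$ is finite, we can write $\phi_\pm=e^{i(\chi\pm\theta)}$ with $\chi,\theta\in X$, and

$$
G_0[\phi]=\int n|\nabla\chi|^2+F[\theta]. \tag{11}
$$

Let $\mathcal S_0$ be the set of limit states in (ii). It is isolated in the following sense:

(I) There is $r_0>0$ such that, if $|\phi_\pm|=1$, $G_0[\phi]\le F_*$ and $\operatorname{dist}_{L^2}(\sqrt n\,\phi,\mathcal S_0)\le r_0$, then $\sqrt n\,\phi\in\mathcal S_0$.

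Otherwise a sequence of counterexamples converges to a point of $\mathcal S_0$. Their phases have bounded gradients in $L^2(n\,d\mathbf r)$. After shifts by multiples of $2\pi$, a subsequence of the phases converges in that space to the phases of the limit. Equations (9) and (11) then force $\theta\in\mathcal T_\kappa$ and $\nabla\chi=0$ far along the sequence, a contradiction.

Define $\mathcal S_\varepsilon$ as the set of minimizers of $E_\varepsilon$ at fixed particle number under the constraint $\operatorname{dist}_{L^2}(\psi,\mathcal S_0)\le r_0$. The space $\Sigma$ embeds compactly in $L^2\cap L^4$. Hence minimizers exist, and every minimizing sequence has a subsequence converging in $\Sigma$.

*Proof of (ii).* Approximate an element of $\mathcal T_\kappa$ by a smooth function $\theta$, extended to $\mathbb R^D$ with bounded gradient. The trial states $\eta(e^{i\theta},e^{-i\theta})$ are admissible for small $\varepsilon$, and they show that $\limsup\min G_\varepsilon\le F_*$.

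Now take minimizers with $\varepsilon\to0$. The corresponding $\phi$ are bounded in $H^1_{\rm loc}(B)$. Because $\delta>0$, both moduli $|\phi_\pm|$ tend to one. A subsequence therefore converges weakly to a unimodular $\phi^0$, and $G_0[\phi^0]\le F_*$ by lower semicontinuity.

The states $\psi$ converge to $\sqrt n\,\phi^0$ in $L^2_{\rm loc}(B)$. Their norms equal that of the limit, so they converge in $L^2(\mathbb R^D)$. By (I), the limit lies in $\mathcal S_0$. The energies then converge to $G_0[\phi^0]=F_*$, which makes the $H^1_{\rm loc}$ convergence strong. This proves (ii).

*Proof of (i).* For small $\varepsilon$, all of $\mathcal S_\varepsilon$ lies within $r_0/2$ of $\mathcal S_0$. The distance constraint is inactive, so these states are local minimizers and solve the stationary GPE.

The GPE is globally well posed in $\Sigma$ and conserves energy and particle number. Indeed, the substitution $\psi_\pm\to e^{\pm ikx}\psi_\pm$ turns it into a defocusing cubic system with a harmonic trap and a bounded Hermitian potential, to which the standard theory applies [23].

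We conclude by the Cazenave-Lions argument [23]. Suppose solutions starting ever closer to $\mathcal S_\varepsilon$ reach a fixed small distance from it. Evaluate them at the first such time and normalize their particle number. They form an admissible minimizing sequence, so a subsequence converges to $\mathcal S_\varepsilon$. This is a contradiction, and Theorem 2 is proved. ∎

### B. Snake instability in homogeneous condensates

We return to units of $\xi$ and extend the JVs of Theorem 1 uniformly in the transverse directions. Their profiles do not depend on $\Gamma_s$. Put $b=\theta'-K$.

**Theorem 3.** *For any JV of Theorem 1, define*

$$
\Gamma_c=\sup_{0\ne h\in H^1}\frac{\int\rho\,[(4b^2-\cos2\theta)h^2-h'^2]}{2\int\rho^2h^2}. \tag{12}
$$

*If $\Gamma_s\ge\Gamma_c$, no Bogoliubov mode grows exponentially, at any transverse wave number $k_\perp$. If $\Gamma_s<\Gamma_c$, there is a purely growing mode for every $k_\perp$ in an interval $(0,k_c)$. Moreover,*

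$$
1-2K<\Gamma_c\le2\sup_x\frac{b^2}{\rho}<\infty. \tag{13}
$$

*For the charge-one minimizers, as $\Gamma\to\infty$,*

$$
\Gamma_c\to\Lambda(K)=-\tfrac12\inf\operatorname{spec}\big[-\partial_x^2+1-2\operatorname{sech}^2x-4(\operatorname{sech}x-K)^2\big]. \tag{14}
$$

*Proof.* Write $\psi_\pm=Z_1\pm iZ_2$ and $Z=p+a+iw$, where $a,w$ are small real two-vectors. Let $J(u,v)=(-v,u)$. For each $k_\perp$, Eq. (1) linearizes to

$$
\partial_ta=(L_-+k_\perp^2)w,\qquad\partial_tw=-(L_++k_\perp^2)a,
$$

with

$$
L_+=L_0+2\Gamma pp^T,\qquad L_-=L_0+2\Gamma_s(Jp)(Jp)^T,
$$

$$
L_0=-\partial_x^2+2KJ\partial_x+\operatorname{diag}(0,1)+\Gamma(\rho-1).
$$

Theorem 1 gives $L_+\ge0$.

If $L_-\ge0$, the conserved form $\langle a,(L_++k_\perp^2)a\rangle+\langle w,(L_-+k_\perp^2)w\rangle$ is nonnegative. It must vanish on a growing mode. Such a mode then lies in the kernels of both operators and is static, which is a contradiction.

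Suppose instead that $\inf\operatorname{spec}L_-=-k_c^2<0$. The essential spectrum of $L_-$ is $[0,\infty)$, because $4K^2<1$. For $0<k_\perp<k_c$, the quotient

$$
\frac{\langle w,(L_-+k_\perp^2)w\rangle}{\langle w,(L_++k_\perp^2)^{-1}w\rangle}
$$

therefore attains a negative minimum $-\lambda^2$. The minimizer gives a mode with growth rate $\lambda$.

It remains to decide the sign of $L_-$. Since $\rho>0$, we may write $w=\chi p+hJp$. Using $L_0p=0$ and then Eq. (4),

$$
\begin{aligned}
\langle w,L_0w\rangle&=\int\big[\rho(\chi'^2+h'^2)+2j(\chi h'-h\chi')+2uv\chi h+(u^2-v^2)h^2\big]\\
&=\int\rho\big[(\chi'-2bh)^2+h'^2+(\cos2\theta-4b^2)h^2\big].
\end{aligned}\tag{15}
$$

The form of $L_-$ has the additional term $2\Gamma_s\int\rho^2h^2$. For compactly supported $h$ we can choose $\chi'=2bh$ and cut off $\chi$ slowly, at arbitrarily small cost. Hence $L_-\ge0$ exactly when $\Gamma_s\ge\Gamma_c$.

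*Bounds.* Taking $\chi=0$ in $L_+\ge0$ gives $\int\rho(h'^2+h^2\cos2\theta)\ge0$. Inserted in Eq. (12), this proves the upper bound. It has the form of the local counterflow criterion discussed in Refs. [4,9].

For the lower bound, let $T=\int|p'|^2$ and $W=\int v^2>0$. The identity $\mathcal H=0$ gives $T\ge W$. The identity $\langle p,L_0p\rangle=0$ gives

$$
\Gamma\int(1-\rho)=T+W+4K\int u'v+\Gamma\int(1-\rho)^2>(1-2K)(T+W)\ge2(1-2K)W.
$$

On a slowly cut off constant vector $(1,0)$, the form of $L_-$ tends to $2\Gamma_sW-\Gamma\int(1-\rho)$. This is negative at $\Gamma_s=1-2K$.

*High density.* The sine-Gordon kink, with $\rho=1$ and $\theta'=\operatorname{sech}x$, has energy $4-2\pi K$. For the minimizers, $p'$ and $v$ are thus bounded in $L^2$, and $\rho\to1$ in $L^2$ and uniformly.

A weak limit joins the two vacua on the unit circle, with $u(0)=0$ and $\theta$ changing by $\pm\pi$. Its energy is $\int(\theta'^2+\sin^2\theta)\mp2\pi K\ge4-2\pi K$, with equality only for the kink. So the limit is the kink, and convergence of the energy makes $p'$ and $v$ converge strongly in $L^2$.

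It follows that $\cos2\theta$ converges uniformly and that $j-(\operatorname{sech}x-K)\to0$ in $L^2$. By Eq. (4), $j'$ is bounded, so $j$ also converges uniformly. All coefficients in Eq. (12) therefore converge uniformly, which proves Eq. (14). ∎

The operator in Eq. (14) also governs chiral solitons in helimagnets [13]. We can give its ground state exactly at two points:

| $K$ | Positive eigenfunction | $\Lambda$ | Stability condition |
|---|---|---|---|
| $0$ | $\operatorname{sech}^2x$ | $3/2$ | $\hbar\Omega<\frac13(g-g_{\uparrow\downarrow})\bar n$ |
| $\sqrt3/4$ | $\operatorname{sech}x+\frac2{\sqrt3}\operatorname{sech}^2x$ | $3/8$ | $\hbar\Omega<\frac43(g-g_{\uparrow\downarrow})\bar n$ |

The first row is the Son-Stephanov threshold [4]. The second, at $m\Omega/\hbar k_L^2=8/3$, extends the stable range of $\Omega$ fourfold. The function $\Lambda$ is a supremum of convex functions of $K$, so it is convex. Hence $\Lambda(K)\le\frac32(1-\sqrt3K)$ between the two points.

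The lower bound in Eq. (13) is consistent with the decay seen in Ref. [1]. For the $^{87}$Rb scattering lengths used there, $\Gamma_s\approx0.0023\,\Gamma$. At their SO number $2.36$, an infinite planar JV is then unstable whenever $\mu_{\rm eff}<34\,\hbar\Omega$.

## V. Conclusions

We have shown that the loss of JV stability at large chemical potential found in Ref. [1] depends on the laser parameters. In the window (6), harmonically trapped condensates support nonlinearly stable JVs of any charge, at arbitrarily large particle number and arbitrarily large $\mu_{\rm eff}/\hbar\omega_x$. This holds in one, two and three dimensions for every miscible mixture, including the $^{87}$Rb mixture of Ref. [1].

In homogeneous systems, SO coupling removes the existence restriction $\mu_{\rm eff}>2\hbar\Omega$ and produces bound states of every charge. Each of these has a finite threshold in the spin interaction above which it is free of the snake instability at any transverse size.

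The results have the following limits.

- In Theorem 2 the lasers and the cloud radius are fixed while the density grows. At a fixed trap, $\Omega$ and $k_L$ must be lowered as atoms are added. The required sizes of $\kappa$ and $1/\varepsilon$ are not computed.
- The trapped JVs have a shallow density dip. Their stability is proved for the set $\mathcal S_\varepsilon$, without a uniqueness statement.
- The value $2/\pi$ in Eq. (6) is where the tension changes sign, but $2/3$ is only what our barrier provides.
- Theorem 3 concerns linear stability. For the homogeneous bound states with $q\ge2$, we have not excluded that reaching the threshold requires $g_{\uparrow\downarrow}<0$.

Finding the true upper edge of the window, and treating the limit of large particle number with both trap and lasers fixed, remain open.
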